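\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Pd}{\mathcal P_d}
\newcommand{\Sd}{\mathcal S_d}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}

\title[The closure of the shift locus]{Polynomials with all cycles repelling and the closure of the shift locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{shift locus} $\Sd$ consists of the degree $d$ polynomials all of whose critical points escape. Impressions of critical portraits lie in $\ol{\Sd}$, and it is an open problem whether $\ol{\Sd}$ contains every polynomial $P$ with all cycles repelling. We prove that $P\in\ol{\Sd}$ unless $P$ is a limit of polynomials with invariant line fields on their Julia sets. Thus the no invariant line fields conjecture implies a positive answer in every degree; for $d=2$ the two statements are known to be equivalent.

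The proof rests on an unconditional transversality estimate for multipliers of non-repelling cycles, with a constant independent of the periods. We also show, without any conjecture, that $\ol{\Sd}$ contains every polynomial whose filled Julia set has zero area.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge 2$ and let $\Pd$ be the space of monic centered polynomials of degree $d$. Write $J_P$ and $K_P$ for the Julia set and the filled Julia set of $P\in\Pd$. The \emph{connectedness locus} $\mathcal C_d$ and the \emph{shift locus} $\Sd$ consist of the polynomials for which, respectively, none and all of the critical points escape to infinity. The following theorem of Kiwi links $\Pd$ to the space of critical portraits.

\begin{theorem}[\cite{kiwi}]\label{t:kiwi}
The set $\ol{\Sd}\cap\mathcal C_d$ is the union of the impressions of critical portraits. If a critical portrait $\Theta$ has aperiodic kneading, then every polynomial in its impression has all cycles repelling, and its lamination is the one generated by $\Theta$.
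\end{theorem}

Blokh, Curry and Oversteegen \cite{bco} showed that a generic critical portrait yields a polynomial with a condense orbit and, in the cubic case, with no wandering vertices. They also recorded a basic gap in this way of studying $\Pd$ \cite[Section 2.3]{bco}: \emph{does every polynomial with all cycles repelling belong to $\ol{\Sd}$?} The answer is positive for Misiurewicz polynomials (see \cite{kiwi,df}). For finitely renormalizable polynomials in $\mathcal C_d$ it follows from Kiwi's work and the rigidity theorem of Kozlovski and van Strien \cite{kvs}. In general the question is tied to the following notion.

\begin{definition}
A polynomial $P$ \emph{carries an invariant line field} if there is a measurable function $\mu$ such that $|\mu|=1$ on a subset of $J_P$ of positive area, $\mu=0$ elsewhere, and $(\mu\circ P)\ol{P'}/P'=\mu$ almost everywhere.
\end{definition}

The \emph{no invariant line fields conjecture} asserts that no polynomial does so \cite{mss,mc94,mcs}. A quadratic polynomial carries an invariant line field exactly when it lies in a non-hyperbolic component of the interior of the Mandelbrot set \cite[Theorem 4.9]{mc94}. Hence for $d=2$ the question is equivalent to this conjecture, and to the density of hyperbolicity.

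For $d\ge3$ there is a second difficulty. A perturbation which makes one critical point escape may create an attracting cycle which captures another one. Douady found cubic polynomials outside $\ol{\mathcal S_3}$ both of whose critical points are active (see \cite{df}), so this difficulty does occur. His examples have a parabolic point. It was conceivable that attracting cycles of unbounded periods could shield a polynomial with all cycles repelling in a similar way. Our aim is to show that, in the absence of line fields, they cannot.

\begin{main}
Let $P\in\Pd$ have all cycles repelling. Then either $P\in\ol{\Sd}$, or every neighborhood of $P$ contains a polynomial which carries an invariant line field.
\end{main}

Nothing is assumed about connectivity of $J_P$, renormalization, or combinatorial rigidity. The theorem answers the question only conditionally: it reduces it, in every degree, to the no invariant line fields conjecture. An unconditional positive answer would include the density of hyperbolicity in the quadratic family.

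The paper is organized as follows. Section~\ref{s:prelim} contains the tools we use. In Section~\ref{s:trans} we prove the central estimate, Theorem~\ref{t:trans}, which is unconditional. Epstein \cite{ep} and Levin \cite{lev} showed that multipliers of distinct non-repelling cycles vary independently. Theorem~\ref{t:trans} makes this quantitative for an attracting cycle in the presence of neutral cycles of equal or smaller periods, with a constant depending only on $d$. The reason is a count: a cycle of period $p$ gives $p$ fixed points of the $p$-th iterate, which has only $O(p)$ critical values.

In Section~\ref{s:shift} we use the estimate to turn attracting cycles into neutral ones along short paths, and deduce the Main Theorem (Theorem~\ref{t:main}). This plan is modeled on the approximation of Kleinian groups by maximal cusps \cite{mc91,cchs}. Finally, a separate argument shows that $P\in\ol{\Sd}$ whenever $K_P$ has zero area (Theorem~\ref{t:area}).

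\section{Preliminaries}\label{s:prelim}

Cycles and critical points are always taken in $\C$. Superattracting cycles count as attracting, and critical points are counted with multiplicity. Integrals over planar sets are taken with respect to area, and $B(z,r)$ is the open disk with center $z$ and radius $r$.

\subsection{Classical results}

We use the Koebe theorems, the measurable Riemann mapping theorem, and the following facts.

\begin{itemize}
\item[(F1)] A polynomial of degree $d$ has at most $d-1$ non-repelling cycles. If all of them are Cremer cycles, then it has no bounded Fatou components (see \cite{ep,mil}).
\item[(F2)] There is a residual subset of the unit circle such that every cycle of a polynomial with multiplier in this set is a Cremer cycle \cite[\S11]{mil}.
\item[(F3)] Consider a holomorphic family with holomorphically marked critical points. If a cycle is neutral at a parameter and its multiplier is a non-constant holomorphic function nearby, then some critical orbit does not form a normal family at that parameter \cite{mss}, \cite[Theorem 4.2]{mc94}.
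\item[(F4)] Every holomorphic family has a dense set of parameters near which all maps are quasiconformally conjugate. The conformal conjugacy classes of maps quasiconformally conjugate to $g$ form a holomorphic image of the Teichm\"uller space of $g$. If a polynomial $g$ has no bounded Fatou components and carries no invariant line field, then the dimension of this space is at most the number of escaping critical points \cite[\S\S6--7]{mcs}.
\item[(F5)] The holomorphic functions $f$ on a disk such that $f$ omits $0$ and $f'$ omits $1$ form a normal family, with $\infty$ allowed as a limit \cite{mir}.
\item[(F6)] Let $G$ be a polynomial. If a branch $\vp$ of $G^{-1}$ returns to itself after continuation once around a circle $\Gamma$ free of critical values, then it extends univalently to the disk bounded by $\Gamma$.
\end{itemize}

The last fact is the argument principle applied to the Jordan curve $\vp(\Gamma)$.

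\subsection{Quadratic differentials and multipliers}

Let $g\in\Pd$. Choose $R$ so that $|g(z)|\ge4|z|$ for $|z|\ge R$, and put $W=B(0,2R)$. We treat a function $q$ as the quadratic differential $q\,dz^2$. Thus
\[
\vp^*q=(q\circ\vp)(\vp')^2,\qquad T_gq=\sum_\vp\vp^*q,
\]
where the sum runs over the local branches of $g^{-1}$. Since $g^{-1}(W)\subset W$, the operator $T=T_g$ has norm at most $1$ on $L^1(W)$.

The tangent space to $\Pd$ is the space $\V$ of polynomials of degree at most $d-2$. Fix a norm $\|\cdot\|$ on it. For $u,w\in\V$ set
\[
\langle u,w\rangle_g=-\frac1{2\pi i}\oint\frac{uw}{g'}\,dz,
\]
the integral being taken over a large circle. This pairing is non-degenerate, because $\langle z^i,z^j\rangle_g$ equals $0$ for $i+j<d-2$ and $-1/d$ for $i+j=d-2$.

The next two lemmas are forms of results in \cite{lev} and \cite{ep}, respectively. We prove them in the form that we need.

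\begin{lemma}\label{l:formula}
Let $O$ be a cycle of $g$ with multiplier $\la\ne0,1$. Then there are a function $q_O(z)=\sum_{x\in O}\bigl((z-x)^{-2}+b_x(z-x)^{-1}\bigr)$ and a polynomial $u_O\in\V$ such that for all $n\ge1$ and $w\in\V$
\[
T^nq_O-q_O=\sum_{j=1}^nT^ju_O,\qquad d\log\la(w)=\langle u_O,w\rangle_g .
\]
\end{lemma}

\begin{proof}
Since $\la\ne1$, the equations $b_x=g''(x)/g'(x)+g'(x)b_{g(x)}$ have a solution. For $q=q_O$ they say that $g^*q-q$ is holomorphic on $O$. Choose $u=u_O\in\V$ so that $(q-u)/g'$ is holomorphic at the critical points of $g$. Then critical points contribute no poles to $T(q-u)$. Hence $T(q-u)$ has the same polar parts as $q$. Both functions vanish at $\infty$, so $T(q-u)=q$, which gives the first formula.

Let $\dot x$ be the derivative of $x\in O$ in the direction $w$. If $y=g(x)$, then $\dot y=w(x)+g'(x)\dot x$. Therefore
\[
\sum_{x\in O}\operatorname{Res}_x\frac{qw}{g'}
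=\sum_{x\in O}\Bigl(\frac{w'(x)}{g'(x)}+b_{g(x)}w(x)\Bigr)
=\sum_{x\in O}\frac{w'(x)+g''(x)\dot x}{g'(x)}=d\log\la(w).
\]
The other poles of $qw/g'$ are critical points, where it has the same residues as $uw/g'$. Since $qw/g'=O(z^{-2})$ at $\infty$, the second formula follows.
\end{proof}

\begin{lemma}\label{l:loss}
Let $O_i$ be distinct cycles of $g$ with multipliers $0<|\la_i|\le1$. Let $q$ be a rational function with poles only on these cycles, such that $q(z)=a_i(z-x)^{-2}+O(|z-x|^{-1})$ near each $x\in O_i$. For $G=g^n$ put
\[
\Delta=\int_W|T^nq-q|,\qquad \ell=|T^nq-q|+\sum_\vp|\vp^*q|-|q|,
\]
where $\vp$ runs over the branches of $G^{-1}$. Then $\ell\ge0$ and
\begin{equation}\label{e:loss}
\int_W\ell+2\pi n\sum_i|a_i|\log\frac1{|\la_i|}\le\Delta .
\end{equation}
Moreover, for distinct branches $\vp,\tilde\vp$,
\begin{equation}\label{e:point}
|\vp^*q|+|q-\vp^*q|-|q|\le\ell,\qquad |\vp^*q|+|\tilde\vp^*q|-|q|\le\ell .
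\end{equation}
\end{lemma}

\begin{proof}
The pointwise claims follow from the triangle inequality. Let $W_r$ be $W$ with disks of radius $r$ about the points of the cycles removed. The set $G^{-1}(W_r)\subset W$ misses a disk of radius $r(1+o(1))/|G'(x)|$ about each such point $x$. Also $\sum_{x\in O_i}\log|G'(x)|=n\log|\la_i|$. Hence
\[
\int_{W_r}\sum_\vp|\vp^*q|=\int_{G^{-1}(W_r)}|q|\le\int_{W_r}|q|+2\pi n\sum_i|a_i|\log|\la_i|+o(1).
\]
Letting $r\to0$ we get \eqref{e:loss}.
\end{proof}

\begin{corollary}\label{c:indep}
The multipliers of distinct irrationally neutral cycles have linearly independent differentials.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:formula}, a linear relation gives $q=\sum a_iq_{O_i}\ne0$ with $Tq=q$. By Lemma~\ref{l:loss} with $n=1$, the rational function $q/g^*q$ takes values in $[0,1]$ on an open set, so it is constant. It equals $1$ at a double pole of $q$. Then $Tq=d\cdot q$, a contradiction.
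\end{proof}

Fix periods $p_1,\dots,p_k$ and irrationally neutral multipliers $\la_1,\dots,\la_k$. The corresponding \emph{slice} is the set of tuples $(g,x_1,\dots,x_k)$, where the $x_i$ lie in distinct cycles of $g$ with these periods and multipliers. We call these cycles \emph{marked}. By Corollary~\ref{c:indep}, a slice is a complex manifold of dimension $d-1-k$ immersed in $\Pd$. Since the $\la_i$ are not roots of unity, other cycles of bounded period cannot converge to a marked cycle.

\subsection{A counting lemma}

Let $\nu$ be a finite measure on $\C$ with bounded support and total mass $\|\nu\|$. Call a disk $B(y,r)$ \emph{$(L,M)$-crowded} if $\nu(B(y,Lr)\sm D)\ge M$ for every closed disk $D$ of radius $r/L$. The following is a version of a lemma of Benjamini and Schramm \cite[Lemma 2.3]{bs}.

\begin{lemma}\label{l:count}
Let $L\ge2$ and $M>0$. A family of pairwise disjoint $(L,M)$-crowded disks has at most $C(L)\|\nu\|/M$ members.
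\end{lemma}

\begin{proof}
Let $F(t)$ be the infimum of the \emph{cost} $\sum_X\min(\nu(X),M/2)$ over finite Borel partitions of the support of $\nu$ into sets $X$ of diameter at most $t$. Then $F$ is non-increasing and $0\le F\le\|\nu\|$.

Suppose that $n(t)$ of the disks have radii in $[Lt,2Lt)$. Since they are disjoint, we can select at least $n(t)/C'(L)$ of them with centers more than $10L^2t$ apart. Given a partition as above, merge all its sets which meet $B(y,Lr)$, for each selected disk $B(y,r)$. Different disks involve different sets, and the new sets have diameter at most $5L^2t$.

In each merger, the sets other than the heaviest one have total mass at least $M$. Either one of them has mass at least $M/2$, and then so does the heaviest set, or each of them contributes its full mass to the cost. In both cases the merged sets cost at least $M$ before the merger, and their union costs at most $M/2$. Hence $F(t)-F(5L^2t)\ge Mn(t)/(2C'(L))$. Summing over $t=2^j$, $j\in\mathbb Z$, we get the claim.
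\end{proof}

\section{Uniform transversality}\label{s:trans}

In this section $c$ and $C$ denote positive constants which depend only on $d$, unless indicated otherwise. A \emph{configuration} consists of:
\begin{itemize}
\item a polynomial $g\in\Pd$, with $R$ and $W$ as above;
\item an attracting cycle $O_0$ of period $p$ with multiplier $\la\ne0$;
\item distinct irrationally neutral cycles $O_1,\dots,O_k$, where $k\ge0$, with periods $p_i\le p$ and multipliers $\la_i$;
\item a function $q=q_{O_0}+\sum_{i\ge1}a_iq_{O_i}$ with $a_i\in\C$.
\end{itemize}
We set $G=g^p$ and $E=\bigcup O_i$, and take $\Delta$ and $\ell$ from Lemma~\ref{l:loss}. By (F1), $|E|\le dp$. The map $G$ has at most $dp$ critical values. Put
\[
\iota=\frac1{1-\la},\qquad
Z=\Bigl\{-\frac1p\sum_{i\in I}\frac{p_i}{1-\la_i^{p/p_i}}\ :\ I\subset\{i\ge1: p_i\mid p\}\Bigr\}.
\]
The set $Z$ contains $0$, has at most $2^{d-2}$ points, and lies in the strip $|\re z|\le d$.

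Our goal is the inequality $\Delta\ge cp\,|1-\la|^2(1+\dist(\iota,Z))$. Discarding a cycle only makes $Z$ smaller, so we may assume that all $a_i$ are non-zero.

We argue with sequences of configurations and omit the index of the sequence. The first lemma says that if $\Delta$ is small, then near most locations a branch of $G^{-1}$ which carries more than half of $q$ is almost affine.

\begin{lemma}\label{l:affine}
Consider a sequence of configurations and of numbers $s>0$ with $p\to\infty$ and $\Delta/(ps^2)\to0$. Suppose that for each of them we are given at least $c_0p$ pairwise disjoint disks centered in $B(0,R)$, where $c_0>0$ is fixed. Then we can choose one disk from each family, make it the unit disk by an affine change of coordinate, pass to a subsequence, and find a countable closed set $S_\infty\subset\C$ with the following property. Assume that
\begin{enumerate}
\item $|q|/s^2$ is bounded away from $0$ along a sequence of points in a compact subset of $\C\sm S_\infty$;
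\item branches $\vp$ of $G^{-1}$ on a fixed disk $U$ converge to a non-constant map.
\end{enumerate}
Then, along a further subsequence, $\vp^*q/q$ converges locally uniformly on $U\sm S_\infty$ to a constant $\tau\in[0,1]$. If $\tau>1/2$, then the branches $\vp$ extend univalently to disks exhausting $\C$, and $G$ converges locally uniformly to an affine map.
\end{lemma}

\begin{proof}
Let $S$ consist of the critical values of $G$, the zeros and poles of $q$, and the solutions of $s^2(q')^2=4q^3$. This equation is not an identity, since $q$ has more than one pole. Thus $|S|\le Cp$. Let $\nu$ be the counting measure on $S$ plus the measure on $W$ with density $p\ell/\Delta$. By \eqref{e:loss}, $\Delta>0$ and $\|\nu\|\le Cp$.

By Lemma~\ref{l:count}, for each integer $L\ge2$ there is a constant $M_L$ such that at most $2^{-L}c_0p$ of the given disks are $(L,M_L)$-crowded. By comparing areas, at most $c_0p/4$ of them have radius greater than $C(c_0)R/\sqrt p$. Choose a disk in none of these classes and make it the unit disk. Then the sets $W$ exhaust $\C$, and for each $L$ there is a closed disk $D_L$ of radius $1/L$ with $\nu(B(0,L)\sm D_L)<M_L$.

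Pass to a subsequence along which $S$ and each $D_L$ converge in the Hausdorff topology of the sphere. With at most one exception, every point of $\C$ has a neighborhood of bounded $\nu$-measure. Let $S_\infty$ be the limit of $S$ in $\C$ together with the exceptional point. This set is closed and countable, so $\C\sm S_\infty$ is connected. On compact subsets of $\C\sm S_\infty$ we have $\int\ell=O(\Delta/p)=o(s^2)$.

On a disk free of $S$, the function $f=sq^{-1/2}$ is holomorphic and omits $0$, while $f'$ omits $1$. By (F5), assumption (1) and connectedness, $|f|$ is locally bounded on $\C\sm S_\infty$. Hence $\int\ell/|q|\to0$ on compact subsets of $\C\sm S_\infty$.

Continue $\vp$ along a fixed path in $\C\sm S_\infty$ to a small disk. There the function $h=\vp^*q/q$ is holomorphic, since $G(E)\subset S$. By \eqref{e:point}, $\int(|h|+|1-h|-1)\to0$. So the functions $h$ form a normal family, and each limit takes values in $[0,1]$ and is therefore constant. Pass to a subsequence with limit $\tau$ on one disk. By overlapping disks, the limit is then $\tau$ for every continuation.

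Let $\tau>1/2$. By the second inequality in \eqref{e:point}, any two continuations to the same disk eventually coincide. Apply this and (F6) to large circles avoiding $S_\infty$. We see that $\vp$ extends univalently to disks exhausting $\C$. Its limit is a univalent entire function, that is, an affine map.
\end{proof}

First we treat multipliers which are not close to $1$.

\begin{lemma}\label{l:far}
For every $s_0>0$ there are $c(s_0)>0$ and $p(s_0)$ such that $\Delta\ge c(s_0)p$ whenever $|1-\la|\ge s_0$ and $p\ge p(s_0)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $p\to\infty$ and $\Delta/p\to0$. By \eqref{e:loss}, $|\la|\to1$. For $x\in O_0$, let $r_x$ be the largest $r\le\dist(x,E\sm\{x\})$ such that the branch $\vp$ of $G^{-1}$ fixing $x$ extends to $B(x,r)$. The disks $B(x,r_x/2)$ are disjoint, and $q$ has at most $2dp$ zeros. So at least $p/2$ of the disks contain at most $4d$ zeros each.

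Apply Lemma~\ref{l:affine} to these disks with $s=1$. Now $x=0$ and $r_x=2$. We may assume that $\vp$ converges on $B(0,2)$ to a univalent map, and that the zeros of $q$ in the unit disk converge. Take a small circle $\Gamma$ about $0$ which avoids $S_\infty$, such that every zero of $q$ enclosed by $\Gamma$ or by $\vp(\Gamma)$ tends to $0$. The function $z^2q$ is holomorphic in the unit disk and equals $1$ at $0$. So $|q|\ge1$ somewhere on $\Gamma$, and both assumptions of Lemma~\ref{l:affine} hold.

The function $\vp^*q/q$ equals $1$ at $0$. Inside $\Gamma$, each zero $b$ of $q$ contributes to it a pole at $b$ and a zero at $G(b)$. By Jensen's formula, the mean of $\log|\vp^*q/q|$ over $\Gamma$ is $\sum_b\log|b/G(b)|$, which tends to $0$. Thus $\tau=1$. Hence $\vp$ and $G$ are univalent on disks exhausting $\C$, and $G(z)-\la z\to0$.

By the choice of $r_x$, there is then a point $y\in E$ with $|y|=2$. Since $|G(y)-y|$ is bounded away from $0$, the period $p'\le p$ of $y$ is less than $p$. The map $g^{p'}$ is univalent wherever $G$ is, and it fixes $y$ and $G(y)$. By the Koebe theorem it tends to the identity. So $g^{p'}(0)$ is a point of $O_0\sm\{0\}$ which tends to $0$. This contradicts $r_x=2$.
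\end{proof}

From now on $s=|\log\la|$ is small, where $\log$ is the principal branch. We study the region where $G$ is close to the identity. Put
\[
\xi(z)=G(z)-z,\qquad\delta(z)=\dist\bigl(z,\{|\xi'|\ge1/10\}\bigr).
\]
The function $\delta$ is $1$-Lipschitz, and $G$ is univalent on $B(z,\delta(z))$. For $0<\e<1/100$, let $A_\e$ be the union of the components of $\{|\xi|<\e\delta\}$ which contain a point of $E$ fixed by $G$. We need four observations.

\begin{itemize}
\item[(A1)] $G$ is injective on $A_\e$. Indeed, if $G(y)=G(y')$ and $\delta(y')\le\delta(y)$, then $|y-y'|<2\e\delta(y)$.
\item[(A2)] $A_\e\subset B(0,R)$ and $G(A_\e)\subset W$. Indeed, $B(0,R)$ contains the critical points of $g$, so $\delta(y)\le|y|+R$. Also, $\delta>0$ on $\ol{A_\e}$, because $|\xi|\ge\delta/20$ near any point where $\delta=0$.
\item[(A3)] If $y\in A_\e$ and $|\xi(y)|\le\e\delta(y)/2$, then the segment $[y,G(y)]$ lies in $A_\e$.
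\item[(A4)] Let $Y\subset A_\e$, and let a maximal disjoint family of disks $B(y,\delta(y)/10)$, $y\in Y$, have $n$ members. Then the disks $B(y,\delta(y)/4)$ with the same centers cover $Y$, so $\int_Y\delta^{-2}\le n$.
\end{itemize}

\begin{lemma}\label{l:near}
The following claims hold.
\begin{enumerate}
\item There is an absolute constant $\e>0$ such that $\int_{A_\e}\delta^{-2}\le Cp$.
\item For each $\gamma\in(0,1/20)$ there is $\e'\in(0,\e)$ such that, if $|1-\la|\le\gamma/2$, then $|\xi'|\le\gamma$ on every component of $A_{\e'}$ which meets $O_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The disks $B(x,\delta(x)/3)$, $x\in E$, contribute at most $Cp$ to the integral. If $y\in A_\e$ is outside these disks, then its component leaves $B(y,\delta(y)/4)$. We claim that for suitable absolute $\e$ and $L$, the disk $B(y,\delta(y)/10)$ is then $(L,1)$-crowded for the counting measure on the critical values of $G$. By Lemma~\ref{l:count} and (A4), this proves (1).

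If the claim fails, take counterexamples with $\e\to0$ and $L\to\infty$, normalized so that $y=0$ and $\delta(y)=1$. On the unit disk $|\xi'|\le1/10$, and any limit of $\xi$ vanishes on a non-degenerate continuum. So $G$ tends to the identity there, and so does a branch $\vp$ of $G^{-1}$. Along a subsequence, the critical values of $G$ accumulate at no more than one point of $\C$. By the Koebe theorem, the continuation of $\vp$ along any path avoiding this point also tends to the identity.

Two inverse branches on one disk coincide if their images intersect. Hence $\vp$ returns to itself around large circles. By (F6), $G$ tends to the identity locally uniformly in $\C$. This is impossible, since $|\xi'|=1/10$ at some point of the unit circle.

(2) Let $y$ lie in such a component, and normalize so that $\delta(y)=1$. If $B(y,\gamma)$ meets $O_0$, then the Schwarz lemma gives $|\xi'(y)|\le|1-\la|+\gamma/5\le\gamma$. Otherwise $|\xi|\le2\e'$ on a path from $y$ to $\partial B(y,\gamma)$. By normality, $|\xi'(y)|\le\gamma$ if $\e'$ is small enough.
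\end{proof}

Fix $\e$ as in Lemma~\ref{l:near}, and write $A=A_\e$. Next we measure the displacement of $G$ in the flat metric $|q|^{1/2}|dz|$. This metric is complete on the sphere with the multiple poles of $q\,dz^2$ removed. Let $\rho$ be the flat distance to the set consisting of the zeros of $q$ and, if it is at finite distance, the point $\infty$. The cone angles at these points add up to at most $Cp$. Every point is joined to the nearest of them by a straight segment, so
\begin{equation}\label{e:flat}
\int_{\{\rho\le t\}}|q|\le Cpt^2\qquad(t>0).
\end{equation}

Put $t_0=10^5s$. If $\rho(y)>5t_0$, then the inverse $F$ of the flat chart $\zeta=\int_y\sqrt q\,dz$ extends to a locally univalent map $B(0,5t_0)\to\C$. Call $y$ \emph{short} if $F(\zeta+b)\equiv F(\zeta)$ for some $b$ with $0<|b|<2t_0$. Being short is a locally constant property on $\{\rho>5t_0\}$.

If $y$ is not short, then $F$ is univalent on $B(0,t_0)$. Indeed, if $F(\zeta_1)=F(\zeta_2)$ for distinct points of this disk, then $F(\zeta_2\pm(\zeta-\zeta_1))\equiv F(\zeta)$. The plus sign makes $y$ short, and the minus sign contradicts local univalence at $(\zeta_1+\zeta_2)/2$.

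Let $\eta=0$ at short points and on $\{\rho\le5t_0\}$, and let $\eta=\min(1,\rho/(5t_0)-1)$ elsewhere. Then $|\nabla\eta|\le|q|^{1/2}/s$, and $\nabla\eta=0$ where $\rho>10t_0$. Near a point of $O_i$ the metric is that of a half-infinite cylinder with circumference $2\pi|a_i|^{1/2}$, where $a_0=1$. So near $O_i$ the function $\eta$ is identically $0$ or identically $1$. Near $O_0$ it equals $1$, since $s$ is small.

If $\eta(y)>0$, then by the Koebe theorem the flat chart is univalent on $B(y,r(y))$, where $r=t_0|q|^{-1/2}/4$. If in addition $|\xi(y)|<r(y)/2$, we define, up to sign,
\[
\sigma(y)=\int_{[y,G(y)]}\sqrt q\,dz .
\]
Then $|\sigma|\ge\frac49|q|^{1/2}|\xi|$. Let $X$ be the set of points of $A$ at which $|\xi|\le\e\delta/2$, the function $\sigma$ is defined, and $s/2\le|\sigma|\le2s$. For $y\in X$ we have $|\xi(y)|\le18\cdot10^{-5}r(y)$. Hence $\sqrt q$ differs from $\sqrt{q(y)}$ by less than one percent on $B(y,3|\xi(y)|)$. Since $\sigma'=G'\sqrt{q\circ G}-\sqrt q$, it follows that
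\begin{equation}\label{e:X}
s/3\le|q|^{1/2}|\xi|\le3s,\qquad|\sigma'|\le|q|^{-1/2}|G^*q-q|\qquad\text{on }X.
\end{equation}

\begin{lemma}\label{l:inflow}
We have $\int_X|G^*q-q|\le\Delta+Cps^2$.
\end{lemma}

\begin{proof}
Consider the densities
\[
n=\frac{|G'|}{|\xi|^2},\qquad m=\mathbf 1_A\min(|q|,100s^2n),\qquad e=|q|+|G^*q-q|-|G^*q| .
\]
Densities are pulled back by $G^*m=(m\circ G)|G'|^2$. By (A1), (A2) and \eqref{e:point}, $\int_Ae\le\int_W\ell$. We claim that
\begin{equation}\label{e:inflow}
\mathbf 1_X|G^*q-q|\le G^*m-m+e+Cs^2\delta^{-2}\qquad\text{on }A.
\end{equation}

By (A3) and \eqref{e:X}, on $X$ we have $m=|q|$ and $G^*m=|G^*q|$. So \eqref{e:inflow} holds there, and it remains to show that its right side is non-negative at every $y\in A$.

If $G(y)\notin A$, then $|\xi(y)|>\e\delta(y)/2$ by (A3), and so $m(y)\le Cs^2\delta(y)^{-2}$. Suppose that $y'=G(y)\in A$. Then
\[
\frac{G^*n(y)}{n(y)}=\Bigl|\frac{G'(y)G'(y')(y'-y)^2}{(G(y')-G(y))^2}\Bigr|.
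\]
As a function of two independent variables in $B(y,\delta(y))$, the fraction on the right is holomorphic, bounded, symmetric, and equal to $1$ on the diagonal. Hence it equals $1+O(|\xi|^2/\delta^2)$, and $|G^*n-n|\le C\delta^{-2}$. Since $e\ge\max(0,|q|-|G^*q|)$, we get $G^*m\ge m-e-Cs^2\delta^{-2}$. This proves \eqref{e:inflow}.

Let $A^t$ be $A$ without the disks of radius $t$ about the fixed points of $G$ in $E$. Then $m$ is integrable on $A^t$. Since $G$ is injective on $A$ and $m\le|q|$,
\[
\int_{A^t}(G^*m-m)=\int_{G(A^t)}m-\int_{A^t}m\le2\pi p\log\frac1{|\la|}+o(1)\qquad(t\to0).
\]
Now integrate \eqref{e:inflow} over $A^t$ and use \eqref{e:loss} and Lemma~\ref{l:near}(1).
\end{proof}

The next lemma applies the holomorphic index formula and the argument principle to the region where $G$ is nearly a flat translation by $\log\la$.

\begin{lemma}\label{l:parab}
There are $s_1>0$ and $p_*$, depending only on $d$, such that for $s\le s_1$ and $p\ge p_*$ the following hold:
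\begin{enumerate}
\item $p\dist(\iota,Z)\le C(p+\Delta/s^2)$;
\item $\Delta\ge cps^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points of a cycle $O_i$ are fixed points of $G$ lying in $A$ exactly when $p_i\mid p$ and $\Lambda_i=\la_i^{p/p_i}$ satisfies $|\Lambda_i-1|<1/10$. Near such points $\sigma^2$, where defined, tends to $a_i(\log\Lambda_i)^2$. There are fewer than $d$ such cycles. So we can choose a $C$-Lipschitz function $\Psi:\C\to[0,1]$ which equals $1$ near $1$, vanishes outside $B(1,1/2)$, and is identically $0$ or identically $1$ near each of the numbers $a_i(\log\Lambda_i/\log\la)^2$. Fix also a Lipschitz function $\chi$ with values in $[0,1]$ which equals $1$ on $[0,1/4]$ and $0$ on $[1/2,\infty)$.

For $\e'\le\e$ and a union $A'$ of components of $A_{\e'}$, put
\[
\psi=\mathbf 1_{A'}\cdot\chi\Bigl(\frac{|\xi|}{\e'\delta}\Bigr)\cdot\eta\cdot\Psi\Bigl(\frac{\sigma^2}{(\log\la)^2}\Bigr),
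\]
with $\psi=0$ where $\sigma$ is undefined. The last factor vanishes when $|\xi|$ is close to $r/2$. Hence $\psi$ extends over $E$ to a Lipschitz function with compact support, which vanishes off $X\cup E$. It is identically $0$ or identically $1$ near each zero of $\xi$, and it vanishes near those zeros which are not in $E$.

Put $X'=\{y\in X\cap A':|\xi(y)|\ge\e'\delta(y)/4\}$. Differentiating the factors of $\psi$ and using \eqref{e:X}, we get almost everywhere
\[
\frac{|\nabla\psi|}{|\xi|}\le C(\e')\,\mathbf 1_{X'}\delta^{-2}+\frac C{s^2}\Bigl(\mathbf 1_{\{\rho\le10t_0\}}|q|+\mathbf 1_X|G^*q-q|\Bigr).
\]
By \eqref{e:flat} and Lemma~\ref{l:inflow},
\begin{equation}\label{e:grad}
\int\frac{|\nabla\psi|}{|\xi|}\le C(\e')\int_{X'}\delta^{-2}+C_1\Bigl(p+\frac\Delta{s^2}\Bigr),
\end{equation}
where $C_1$ does not depend on $\e'$. For every polynomial $h$, the Cauchy--Pompeiu formula gives
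\begin{equation}\label{e:cp}
\Bigl|\sum_{\xi(x)=0}\psi(x)\operatorname{Res}_x\frac h\xi\Bigr|\le\int\frac{|h||\nabla\psi|}{|\xi|}.
\end{equation}

(1) Take $\e'=\e$, $A'=A$ and $h=-1$. Then $\psi=1$ on $O_0$, and $\psi$ has a single value, $0$ or $1$, on each cycle $O_i$ fixed by $G$. So the sum in \eqref{e:cp} equals $p\iota+\sum_{i\in I}p_i/(1-\Lambda_i)$ for some $I$. The claim follows from \eqref{e:grad} and Lemma~\ref{l:near}(1).

(2) Fix $\gamma<1/20$ with $C_1\gamma\le1/4$. Take $\e'$ from Lemma~\ref{l:near}(2), and take $s_1$ so small that $|1-\la|\le\gamma/2$. If the claim fails, there is a sequence with $s\le s_1$, $p\to\infty$ and $\Delta/(ps^2)\to0$.

Let $A'$ be the union of the components of $A_{\e'}$ which meet $O_0$, and let $h=\xi'$. The sum in \eqref{e:cp} is at least $p$, and $|h|\le\gamma$ on $A'$. So \eqref{e:grad} gives $\int_{X'}\delta^{-2}\ge cp$. By (A4), there are at least $cp$ disjoint disks $B(y,\delta(y)/10)$ with $y\in X'$.

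Apply Lemma~\ref{l:affine} to them. Now $y=0$, $\delta(0)=10$, and $|\xi(0)|$ lies between two positive constants. We may assume that $G$ converges on $B(0,10)$ to a univalent map. Let $\vp$ be the inverse of $G$ there. On the disk $B(0,|\xi(0)|)$ we have $|q|\ge cs^2$ by \eqref{e:X}. On the same disk $|q/G^*q|\ge2/3$, because $|G'|\le1.1$ and $\sqrt q$ is constant up to one percent on $B(0,3|\xi(0)|)$. Thus both assumptions of Lemma~\ref{l:affine} hold, and $\tau\ge2/3$. Hence $G$ converges on $\C$ to an affine map. But $|\xi'(0)|<1/20$, while $|\xi'|=1/10$ somewhere on $\partial B(0,10)$, a contradiction.
\end{proof}

\begin{theorem}\label{t:trans}
There are $c>0$ and $p_*$, depending only on $d$, such that every configuration with $p\ge p_*$ satisfies
\[
\frac1p\int_W|T^pq-q|\ \ge\ c\,|1-\la|^2\bigl(1+\dist(\iota,Z)\bigr).
\]
\end{theorem}

\begin{proof}
If $|\log\la|\le s_1$, then $s$ is comparable to $|1-\la|$, and we combine the two parts of Lemma~\ref{l:parab}. Otherwise $|1-\la|$ is bounded away from $0$. Then $\dist(\iota,Z)\le|\iota|$ is bounded, and Lemma~\ref{l:far} applies.
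\end{proof}

\section{The closure of the shift locus}\label{s:shift}

Until the end of the proof of Theorem~\ref{t:main}, $P$ has all cycles repelling, and $\mathcal B$ is a closed ball about $P$ in which no polynomial carries an invariant line field. We use one disk $W$ for all $g\in\mathcal B$. By (F1), $K_P=J_P$. As $g\to P$, the periods of the non-repelling cycles of $g$ tend to infinity.

For $g\in\mathcal B$ and $u,w\in\V$ put
\[
N_g^n(u)=\frac1n\int_W\Bigl|\sum_{j=1}^nT_g^ju\Bigr|,\qquad
|w|_{g,n}=\sup_{u\ne0}\frac{|\langle u,w\rangle_g|}{N_g^n(u)+\|u\|/n}.
\]
Both quantities are continuous in $g$. Indeed, $T_g^ju$ varies continuously away from the critical values of $g^j$, and its integral over a small neighborhood of them is uniformly small. Moreover, $|w|_{g,n}$ is at least a constant times $\|w\|$, uniformly in $g$ and $n$. We call the length of a path with respect to $|\cdot|_{g,n}$ its \emph{$n$-length}.

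The relation between averages of $T$ and invariant line fields, which is used in the next lemma, was studied by Makienko \cite{mak}.

\begin{lemma}\label{l:short}
Let $p_j\to\infty$. Let $\gamma_j$ be paths in $\mathcal B$ whose $p_j$-lengths are bounded and whose initial points tend to $P$. Then $\gamma_j\to P$ uniformly.
\end{lemma}

\begin{proof}
Parametrize the paths over a fixed interval with speed at most $1$. They are uniformly Lipschitz. Let $\gamma$ be the limit of a subsequence. The sequence $nN_g^n(u)$ is subadditive, so $\limsup_jN_{g_j}^{p_j}(u)\le N_g^n(u)$ whenever $g_j\to g$ and $n$ is fixed. Averaging over short time intervals, we see that wherever $\gamma$ is differentiable,
\begin{equation}\label{e:speed}
|\langle u,\gamma'(t)\rangle_{\gamma(t)}|\le\inf_nN^n_{\gamma(t)}(u)\qquad(u\in\V).
\end{equation}

Let $O$ be a repelling cycle of some $g$, with multiplier $\la$. Let $\kappa$ be a linearizing coordinate at one of its points. Let $q_1$ be $(d\kappa/\kappa)^2$ on a small disk $\{|\kappa|<r\}$, pushed forward by $g$ to the other points of $O$, and zero elsewhere. Then $q_O-q_1\in L^1(W)$ and $\int_W|Tq_1-q_1|=2\pi\log|\la|$. Hence
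\[
\int_W|T^nq_O-q_O|\le2\pi n\log|\la|+O(1)\qquad(n\to\infty).
\]
By Lemma~\ref{l:formula} and \eqref{e:speed}, along $\gamma$ we have $|\frac d{dt}\log|\la||\le2\pi\log|\la|$ as long as the cycle is repelling. So $\log|\la|$ never reaches $0$, and all cycles of each $g=\gamma(t)$ are repelling.

The adjoint of $T_g$ sends $\mu\in L^\infty(W)$ to $(\mu\circ g)\ol{g'}/g'$ on $g^{-1}(W)$ and to $0$ elsewhere. A non-zero fixed point $\mu$ would be supported on $K_g=J_g$, and $\mu/|\mu|$ would be an invariant line field. By the Hahn--Banach theorem, $1-T_g$ therefore has dense range in $L^1(W)$. It follows that $N_g^n(u)\to0$ for every $u$. By \eqref{e:speed}, $\gamma$ is constant.
\end{proof}

Small multipliers are handled by a standard quasiconformal surgery.

\begin{lemma}\label{l:surgery}
There is $c_1=c_1(d)\in(0,1/100)$ with the following property. To each $g$ with an attracting cycle $O$ we can assign $\hat g\in\Pd$, so that $\hat g\to P$ as $g\to P$. The cycles of $\hat g$ correspond bijectively to those of $g$, with the same periods and types (attracting, repelling, parabolic or irrationally neutral). The cycle corresponding to $O$ has multiplier of modulus at least $c_1$.
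\end{lemma}

\begin{proof}
Put $c_1=200^{-2^d}$. If the multiplier of $O$ has modulus at least $c_1$, take $\hat g=g$. Otherwise, identify a component $U$ of the immediate basin of $O$ with the unit disk, with the periodic point at $0$. The return map becomes a Blaschke product $\beta$ of degree at most $2^d$. By the Schwarz lemma, $|\beta|\le0.26$ on $B(0,1/2)$.

Each factor of $\beta$ has modulus at least $|z-a|/2$, where $a$ is its zero. So the maximum of $|\beta|$ on $\{|z|\le1/100\}$ is at least $c_1$, and $|\beta'(\zeta)|\ge c_1$ at some point $\zeta$ of this disk. Let $H$ be a quasiconformal homeomorphism, with absolutely bounded dilatation, which equals $z+\zeta-\beta(\zeta)$ on $B(0,0.3)$ and the identity outside $B(0,1/2)$. Transfer $H$ to $U$ and extend it to $\C$ by the identity.

The return map of $H\circ g$ sends $B(0,1/2)$ holomorphically into $B(0,0.3)$, and fixes $\zeta$ with multiplier $\beta'(\zeta)$. Every orbit meets the set where $H\circ g$ is not holomorphic at most once. So $H\circ g$ preserves a Beltrami form with absolutely bounded dilatation, which is supported in the basin of $O$ and vanishes near $\zeta$. Let $\phi(z)=z+O(1/z)$ integrate this form, and put $\hat g=\phi\circ H\circ g\circ\phi^{-1}$. Near every cycle other than $O$, the map $\phi$ conjugates $g$ to $\hat g$. This gives the claims about cycles.

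Let $g\to P$. Every neighborhood of $K_P$ eventually contains $K_g$, and $K_P$ has empty interior. By the Koebe theorem, the diameter of the support of $H$ tends to $0$. Hence any limit of $\phi$ is a quasiconformal conjugacy from $P$ to a polynomial, and is conformal off $J_P$. Since $P$ carries no invariant line field, this limit is the identity. So $\hat g\to P$.
\end{proof}

Now we show that an attracting cycle can be made neutral by a small perturbation which keeps neutral cycles of equal or smaller periods.

\begin{lemma}\label{l:push}
For every neighborhood $\U\subset\mathcal B$ of $P$, the following holds for all $g$ close enough to $P$. Suppose that $g$ has an attracting cycle of period $p$ with multiplier of modulus at least $c_1$, and marked cycles of periods at most $p$. Then a path in the corresponding slice, lying over $\U$, joins $g$ to a polynomial with an unmarked neutral cycle of period at most $p$.
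\end{lemma}

\begin{proof}
Consider the part of the slice on which there is an attracting cycle $O_0$ of period $p$ with multiplier $\la\ne0$, and keep track of this cycle too. The set $Z$ is constant there. The tangent space is the common kernel of the forms $d\log\la_i$, $i\ge1$. By duality and Lemma~\ref{l:formula}, the norm of $d\log\la$ on this space, with respect to $|\cdot|_{g,p}$, is at least
\[
\inf_{a_i}N^p_g\Bigl(u_{O_0}+\sum a_iu_{O_i}\Bigr)=\inf_{a_i}\frac1p\int_W|T^pq-q| .
\]
Since $d\iota=\la(1-\la)^{-2}\,d\log\la$, Theorem~\ref{t:trans} shows that $d\iota$ has norm at least $c|\la|(1+\dist(\iota,Z))$. A partition of unity then gives a smooth vector field $w$ with
\begin{equation}\label{e:field}
d\iota(w)=1,\qquad|w|_{g,p}\le\frac C{|\la|(1+\dist(\iota,Z))}.
\end{equation}

The condition $|\la|<1$ means that $\re\iota>1/2$. Let $Y+iy_0$ be the initial value of $\iota$. We assume that $y_0\ge0$; the other case is symmetric. Choose $y_1\in[y_0+1,\,y_0+1+2^dY]$ at distance at least $Y$ from the imaginary part of every point of $Z$. Move $\iota$ vertically to $Y+iy_1$, and then horizontally to $1/2+iy_1$.

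On the vertical segment, $|\la|=|\iota-1|/|\iota|$ increases and $1+\dist(\iota,Z)\ge Y/(d+1)$. On the horizontal segment, $|\la|\ge1/2$ and $\dist(\iota,Z)\ge Y$. So by \eqref{e:field}, the lift of this path along $w$ has $p$-length bounded in terms of $d$, for as long as it is defined in $\mathcal B$. By Lemma~\ref{l:short}, if $g$ is close to $P$, the lift stays over a compact subset of $\U$.

Attracting and irrationally neutral cycles cannot collide with other cycles or change period. So the lift is defined until $\re\iota=1/2$, and it converges because it has finite length. The limit of $O_0$ is an unmarked neutral cycle whose period divides $p$.
\end{proof}

Shorter cycles may change type along this path. We deal with this by stopping as soon as one of them becomes neutral.

\begin{definition}
A polynomial is \emph{$k$-admissible} if one can mark $k$ of its irrationally neutral cycles so that every unmarked cycle whose period is less than the largest marked period is repelling.
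\end{definition}

\begin{lemma}\label{l:stop}
Let $\Sigma$ be a connected open subset of a slice with $k$ marked cycles of periods at most $p$. Suppose that $g_0\in\Sigma$ has no attracting cycles of period less than $p$, and no unmarked neutral cycles of period at most $p$. Suppose also that some $g_1\in\Sigma$ has an unmarked neutral cycle of period at most $p$. Then $\Sigma$ contains a $k'$-admissible polynomial with $k'>k$.
\end{lemma}

\begin{proof}
Let $Y\subset\Sigma$ be the closed set of maps with an unmarked neutral cycle of period at most $p$. Let $\Pi\subset Y$ be the set of maps with a parabolic cycle of period at most $p$. Since $g_0\notin Y$, the set $\Pi$ is a countable union of proper analytic subsets. So $\Sigma\sm\Pi$ is connected.

Let the given cycle of $g_1$ have period $n$ and multiplier $\la$. The maps $g\in\Sigma$ for which $g^n$ has an unmarked fixed point with multiplier $\la$ form one more proper analytic subset. Take a small holomorphic disk through $g_1$ which lies in none of these analytic sets. On a finite branched cover of the disk, the multiplier of this fixed point is holomorphic and non-constant. So the disk meets $Y$ in an uncountable set, while it meets $\Pi$ in a countable set. Thus $Y\not\subset\Pi$.

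Let $\Omega$ be the component of $\Sigma\sm Y$ containing $g_0$. If $\partial\Omega\subset\Pi$, then $\Omega\supset\Sigma\sm\Pi$, which contradicts $Y\not\subset\Pi$. So there is $g_2\in\partial\Omega\sm\Pi$. Cycles of period at most $p$ keep their types on $\Omega$. Hence $g_2$ has no attracting cycles of period less than $p$. It has more than $k$ neutral cycles of period at most $p$, and all of them are irrationally neutral. Mark them all.
\end{proof}

\begin{theorem}\label{t:main}
Suppose that all cycles of $P\in\Pd$ are repelling, and that no polynomial in some neighborhood of $P$ carries an invariant line field. Then $P\in\ol{\Sd}$.
\end{theorem}

\begin{proof}
Let $k$ be the largest number such that $P$ lies in the closure of the set of $k$-admissible polynomials. By (F1), $0\le k\le d-1$. Choose an open neighborhood $\U\subset\mathcal B$ of $P$ which contains no $k'$-admissible polynomials with $k'>k$. Since $\U$ can be taken arbitrarily small, it suffices to show that it meets $\Sd$.

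Take a $k$-admissible polynomial $g$ very close to $P$. By Corollary~\ref{c:indep}, the marked multipliers are part of a holomorphic coordinate system at $g$. Hence proper analytic sets are nowhere dense in the real manifold $\{|\la_1|=\dots=|\la_k|=1\}$. By the Baire theorem, after a small perturbation within this manifold, $g$ has no parabolic cycles and its marked multipliers lie in the set given by (F2). It remains $k$-admissible.

\smallskip
\noindent\textbf{Claim A.} \emph{All unmarked cycles of $g$ are repelling.}
\smallskip

Suppose not, and let $p$ be the least period of an unmarked non-repelling cycle. By admissibility, the marked periods are at most $p$. No unmarked cycle of period $p$ is neutral, for otherwise $g$ would be $(k+1)$-admissible. So $g$ has an attracting cycle of period $p$. Apply Lemma~\ref{l:surgery} to this cycle, and then Lemma~\ref{l:push} to $\hat g$. Lemma~\ref{l:stop}, with $g_0=\hat g$, now gives a $k'$-admissible polynomial in $\U$ with $k'>k$. This contradiction proves Claim A.

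Let $\Sigma$ be the component containing $g$ of the part of its slice lying over $\U$. By Claim A and Lemma~\ref{l:stop}, applied with arbitrarily large $p$, no map in $\Sigma$ has an unmarked neutral cycle. Hence the unmarked cycles are repelling throughout $\Sigma$. The marked ones are Cremer cycles, so by (F1) the maps in $\Sigma$ have no bounded Fatou components. By assumption they carry no invariant line fields.

By (F4), an open subset of $\Sigma$ consists of maps quasiconformally conjugate to one map $g_*\in\Sigma$. Conformal conjugacy classes in $\Pd$ are finite, and $\dim\Sigma=d-1-k$. Hence, by (F4) again, $g_*$ has at least $d-1-k$ escaping critical points.

It remains to exchange the marked cycles for escaping critical points. Suppose that $k\ge1$. Take a small holomorphic disk through $g_*$ on which $\la_1,\dots,\la_{k-1}$ are constant and $\la_k$ is not, and mark the critical points over a branched cover. By (F3), some critical orbit is not normal at $g_*$. This orbit is bounded for $g_*$, and by Montel's theorem it escapes for some arbitrarily close parameter. Escaping is an open condition. So we have gained an escaping critical point and kept $k-1$ irrationally neutral cycles. After $k$ such steps we reach a polynomial in $\U\cap\Sd$.
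\end{proof}

Together with Theorem~\ref{t:kiwi}, this yields the following corollary.

\begin{corollary}
Suppose that no polynomial of degree $d$ carries an invariant line field. Then every polynomial in $\Pd$ with all cycles repelling lies in $\ol{\Sd}$. If its Julia set is connected, then it lies in the impression of a critical portrait.
\end{corollary}

When $K_P$ has zero area, no assumption on nearby polynomials is needed. The proof is an extremal argument based on Gronwall's area theorem, together with the lifting of holomorphic motions as in \cite{mcs}.

\begin{theorem}\label{t:area}
If $P\in\Pd$ and $K_P$ has zero area, then $P\in\ol{\Sd}$.
\end{theorem}

\begin{proof}
Let $e$ be the largest number such that $P$ is a limit of polynomials with $e$ escaping critical points, and suppose that $e<d-1$. Choose a closed ball $\mathcal B$ about $P$ in which no polynomial has more than $e$ of them, and use one radius $R$ for all of $\mathcal B$. Take $f$ close to $P$ with $e$ escaping critical points. Then $K_f$ lies in a small neighborhood of $K_P$, so $a=\area(K_f)$ is small.

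Put $\Omega=\C\sm K_f$. Let $\mathcal X$ be the set of pairs $(g,h)$, where $g\in\mathcal B$ and $h(z)=z+O(1/z)$ is a univalent function on $\Omega$ with $h\circ f=g\circ h$. Since $\Omega$ is connected, $\mathcal X$ is compact. Counting preimages shows that $h(\Omega)$ is completely invariant. So $h(\Omega)=\C\sm K_g$, and $g$ has $e$ escaping critical points.

By the area formula, the curve $h(\partial B(0,R))$ encloses area $\pi R^2-\int_{|z|>R}|h'-1|^2$. The enclosed region is the disjoint union of $K_g$ and $h(\Omega\cap B(0,R))$. Therefore
\[
L(h)+\int_\Omega|h'-1|^2=a-\area(K_g),\quad\text{where }L(h)=2\re\int_{\Omega\cap B(0,R)}(h'-1).
\]
The functional $\Phi(h)=L(h)+\frac12\int_{|z|>R}|h'-1|^2$ is continuous on $\mathcal X$, since the functions $h'$ are bounded in $L^2$ on bounded subsets of $\Omega$. Let $(g,h)$ maximize it. As $\Phi(h)\ge\Phi(\mathrm{id})=0$, we get $\int_\Omega|h'-1|^2\le2a$. So $h$ is close to the identity near $\infty$, and $g$ is close to $f$. In particular, $g$ is interior to $\mathcal B$.

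For $\tilde g$ near $g$, B\"ottcher coordinates give a conformal conjugacy $k_{\tilde g}$ from $g$ to $\tilde g$ on a fixed forward invariant neighborhood $U$ of $\infty$. Let $c_1,\dots,c_e$ be the escaping critical points of $g$, and choose $n_0$ with all $g^{n_0}(c_j)\in U$. In the $(d-1)$-dimensional space of polynomials with marked critical points, consider the $e$ equations
\[
\tilde g^{n_0}(\tilde c_j)=k_{\tilde g}(g^{n_0}(c_j)).
\]
Their solution set contains a non-constant holomorphic disk $g_t$ with $g_0=g$. Write $k_t=k_{g_t}$.

For small $t$, the $k_t$-preimage of the union of the forward orbits of critical values of $g_t$ does not depend on $t$. Indeed, the other critical points do not escape. The iterates of $c_j$ of order at least $n_0$ follow $k_t$. For each of the finitely many earlier iterates, the $k_t$-preimage, if it exists, lies in a fixed finite set, so continuity applies.

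Hence $k_t$ lifts by $g^n$ and $g_t^n$ to a univalent map on $g^{-n}(U)$, holomorphic in $t$ and equal to the identity for $t=0$. The lift is obtained by path lifting off a finite set, whose points are removable singularities. By uniqueness of lifts, these maps combine into a conformal conjugacy $k_t$ on $\C\sm K_g$. Thus $(g_t,k_t\circ h)\in\mathcal X$.

Write $k_t\circ h=z+\sum b_n(t)z^{-n}$ near $\infty$. Then $\Phi(k_t\circ h)$ is the sum of a harmonic function of $t$ and $\frac\pi2\sum n|b_n(t)|^2R^{-2n}$. It has a maximum at $t=0$, so by the mean value inequality every $b_n$ is constant. Then $g_t$ is constant, a contradiction.
\end{proof}

\end{document}
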